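\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\def\F{{\mathbb F}_2}
\def\br{{\mathbb R}}
\def\bz{{\mathbb Z}}
\def\eps{\varepsilon}
\def\s{\sigma}

\begin{document}

\title[the cost of estimating the spectral density]
{the query complexity of the spectral density of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen--Steiner, Kong, Sohler and Valiant showed that the spectral density of any graph can be estimated within $\eps$ in the Wasserstein distance with $2^{O(1/\eps)}$ queries. We prove that this is optimal up to the constant in the exponent. The lower bound holds for arbitrary adaptive randomised algorithms, and already for unweighted connected cubic graphs. This settles the problem left open by Jin, Musco, Sidford and Singh, who treated weighted graphs observed through non adaptive random walks. We also locate the accuracy at which sampling stops being useful. On cubic graphs with $n$ vertices, $n^{o(1)}$ queries suffice if $\eps\log n\to\infty$, whereas $n^{1-o(1)}$ are necessary if $\eps\log n\to0$. At an inverse polylogarithmic accuracy, one can save at most a polylogarithmic factor over reading the whole graph. The hard graphs encode a short product of sparse orthogonal matrices which equals either $I$ or $-I$. The sign moves a positive fraction of the eigenvalues, but it cannot be read from few entries of the factors.
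\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the following question. How much of a large graph must be inspected in order to know the distribution of its eigenvalues?

The object to be estimated is the \emph{spectral density}, or density of states: the uniform probability measure on the eigenvalues of the normalised adjacency matrix. Its moments are averaged return probabilities of the simple random walk, and $O(1/\eps)$ moments determine it within $\eps$ in the Wasserstein distance. On this basis, Cohen--Steiner, Kong, Sohler and Valiant \cite{CKSV} obtained an algorithm making $2^{O(1/\eps)}$ queries, whatever the number $n$ of vertices. Algorithms with a polynomial dependence on $1/\eps$ were found later \cite{BKM, JKMSS}, but their cost grows linearly with $n$.

It is then natural to ask whether the exponential can be avoided at a cost independent of $n$. Jin, Musco, Sidford and Singh \cite{JMSS} proved the lower bound $2^{\Omega(1/\eps)}$ under two restrictions: the graphs are weighted, and the algorithm only sees random walks started at random vertices. They left open both the unweighted and the adaptive case. For unweighted graphs and the same restricted access, the best bound we recall is $2^{\Omega(\eps^{-1/6})}$, due to Peng, Wang, Yang and Yang \cite{PWYY}.

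We remove both restrictions with no loss in the order of the exponent. Let $Q(n,\eps)$ be the number of adaptive queries needed on connected cubic graphs with $n$ vertices, $n$ being even. Logarithms written $\log$ are in base $2$. Our results are the following.
\begin{itemize}
\item[(i)] For large $n$ and small $\eps$, one has $Q(n,\eps)=\min\{n,2^{1/\eps}\}^{\Theta(1)}$ (Theorem \ref{exp}).
\end{itemize}
Thus no algorithm improves on \cite{CKSV} by more than a constant factor in the exponent.
\begin{itemize}
\item[(ii)] If $200\log\log n/\log n\leq\delta\leq1$ and $\eps\leq c\,\delta^{91}/\log n$, where $c>0$ is an absolute constant, then $Q(n,\eps)>n^{1-\delta}$ (Theorem \ref{lin}).
\end{itemize}
So the passage from $n^{o(1)}$ to $n^{1-o(1)}$ queries takes place at accuracy of order exactly $1/\log n$. The table compares the bounds which do not involve $n$.

\medskip
\begin{center}
\begin{tabular}{||l|l|l|l||}
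\hline
 & graphs & access & queries\\ \hline
\cite{CKSV} & arbitrary & random walks & $2^{O(1/\eps)}$\\ \hline
\cite{JMSS} & weighted & random walks & $2^{\Omega(1/\eps)}$\\ \hline
\cite{PWYY} & unweighted & random walks & $2^{\Omega(\eps^{-1/6})}$\\ \hline
Theorem \ref{exp} & unweighted, cubic & adaptive & $2^{\Omega(1/\eps)}$\\ \hline
\end{tabular}
\end{center}
\medskip

The mechanism is as follows. Join copies of $\F^k$ around a cycle of length $2T$ by sparse orthogonal matrices, suitably scaled. If their product is $I$, one gets the spectrum of a periodic chain, with multiplicity $2^k$. If it is $-I$, one gets the antiperiodic spectrum, which lies at distance of order $1/T$. We take for the product the commutator of two involutions, one diagonal in the standard basis and the other in the Fourier basis. They commute or anticommute because of a hidden splitting of $\F^k$. Here $T=O(k)$, while the entries look like fair coins to anyone reading fewer than $2^{\Omega(k)}$ of them. This gives (i). For (ii), we repeatedly mask the diagonal factors with random bits, and conceal each of those bits in a commutator of the same type.

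Several ingredients are borrowed. The cyclic chain is a Feynman clock. Janzing and Wocjan \cite{JW} used such clocks to turn the outcome of a circuit into the spectral measure of one vector, and Montanaro and Shao \cite{MS} used clock constructions in query lower bounds for single entries of matrix functions. Our task concerns the average over all the vectors, as in the one clean qubit model \cite{KL}. Hidden subspaces and the collision argument go back to Simon \cite{Si}, and alternating products of Hadamard and sign matrices are those of the Forrelation problem \cite{AA}. Sums of random bits along an expander were used for hashing by Siegel \cite{Sg}, and the unique neighbour argument is familiar from expander codes \cite{SS}.

Section \ref{sec:prel} fixes the model and states the three known facts that we use. Section \ref{sec:gen} converts products of matrices into cubic graphs. Sections \ref{sec:comm} and \ref{sec:mask} construct the products leading to (i) and (ii), respectively.

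\section{Preliminaries}
\label{sec:prel}

Graphs are finite, simple and undirected. For a cubic graph $G$ on $n$ vertices with adjacency matrix $A_G$, put
$$
\mu_G:=\frac1n\sum_{i=1}^n\delta_{\lambda_i}\,,
$$
where the $\lambda_i$ are the eigenvalues of $A_G/3$. The \emph{Wasserstein distance} between two probability measures on $[-1,1]$ is
$$
W(\mu,\nu):=\sup\Big\{\int F\,d\mu-\int F\,d\nu\ \Big|\ F\text{ is $1$--Lipschitz}\Big\}\,.
$$

\begin{Dfn}
An algorithm knows the vertex set $\{1,\dots,n\}$ of $G$. A \emph{query} names a vertex and returns all its neighbours, and it may depend on the previous answers. For even $n\geq4$, we denote by $Q(n,\eps)$ the least $q$ with the following property. Some randomised algorithm making at most $q$ queries outputs, for each connected cubic $G$, a probability measure $\mu$ with $W(\mu,\mu_G)\leq\eps$, with probability at least $2/3$.
\end{Dfn}

A step of the random walk, or a test of adjacency, costs one query in this model. Our lower bounds therefore cover those kinds of access too. The upper bound is the main theorem of \cite{CKSV}, specialised to cubic graphs and combined with the trivial bound $n$.

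\begin{Thm}[\cite{CKSV}]
\label{upper}
There is a constant $C$ such that $Q(n,\eps)\leq\min\{n,2^{C/\eps}\}$ for $0<\eps\leq1$.
\end{Thm}

We need to control the effect of changing few edges.

\begin{Lemma}
\label{pert}
If $G$, $G'$ are cubic graphs on the same $n$ vertices, and the symmetric difference of their edge sets has $r$ elements, then $W(\mu_G,\mu_{G'})\leq 2r/(3n)$.
\end{Lemma}
\begin{proof}
The trace norm of $(A_G-A_{G'})/3$ is at most $2r/3$. By the Lidskii--Mirsky inequality (see \cite{Bh}), this norm bounds $\sum_i|\lambda_i-\lambda_i'|$ when both spectra are listed in increasing order.
\end{proof}

Let $\Gamma$ be a graph with a sign $(-1)^{s(e)}$ on each edge $e$. Its \emph{$2$--lift} has vertex set $V\Gamma\times\F$. For each edge $e=uv$ and each $i\in\F$, it has an edge joining $(u,i)$ to $(v,i+s(e))$. By splitting functions into their even and odd parts in $i$, one gets the following fact, see \cite{BL}.

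\begin{Lemma}
\label{lift}
The spectrum of the $2$--lift is the union, with multiplicities, of the spectra of the unsigned and the signed adjacency matrices of $\Gamma$.
\end{Lemma}

Notice also that the lift is connected whenever $\Gamma$ is connected and has a cycle whose signs multiply to $-1$.

\section{General results}
\label{sec:gen}

Put $X:=\F^k$ and $N:=2^k$. The Hadamard matrix $H_b$ has entries $2^{-b/2}(-1)^{x\cdot x'}$, with $x,x'\in\F^b$. It is symmetric, and $H_b^2=I$. For $b\leq k$, we let it act on $\br^X$ through the first $b$ coordinates, and write $h:=H_1$. Then $H_b$ is a product of $b$ copies of $h$ and of permutation matrices. For $f:X\to\F$, let $D_f$ be the diagonal matrix with entries $(-1)^{f(x)}$.

\begin{Dfn}
A \emph{word of type $(t,m)$} is a product $U(y)$ made of $t$ factors $h$, the $m$ factors $D_{y_1},\dots,D_{y_m}$, and any number of permutation matrices. The order of the factors and the permutations are fixed. The \emph{input} $y=(y_1,\dots,y_m)$ consists of $m$ functions $X\to\F$, that is of $mN$ bits.

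A \emph{scheme} is a word with $t$ even, together with two probability measures $P_0,P_1$ on the inputs, such that
$$
U(y)=(-1)^\s I\quad\text{for every $y$ in the support of $P_\s$}\,,\qquad\s=0,1\,.
$$
It is \emph{$(q,\eta)$--secret} if, for each adaptive randomised algorithm reading at most $q$ bits of $y$, the probabilities of acceptance under $P_0$ and $P_1$ differ by at most $\eta$.
\end{Dfn}

We first compare the two spectra which will encode $\s$. Let $C_\s$ be the weighted adjacency matrix of the cycle of length $2T$ whose weights are alternately $\sqrt2$ and $1$, one of the latter being multiplied by $(-1)^\s$. Let $\nu_\s$ be the uniform measure on the eigenvalues of $C_\s/3$.

\begin{Lemma}
\label{cycle}
If $T\geq12$, then $W(\nu_0,\nu_1)\geq\frac1{12T}$.
\end{Lemma}
\begin{proof}
The Fourier transform along the cycle splits $C_\s$ into Hermitian $2\times2$ blocks with zero diagonal and off--diagonal entry $\sqrt2+e^{i\theta}$, where $e^{iT\theta}=(-1)^\s$. So the eigenvalues of $C_\s/3$ are $\pm\lambda(\theta)$ for these $\theta\in(-\pi,\pi]$, where
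$$
\lambda(\theta):=\tfrac13\sqrt{3+2\sqrt2\cos\theta}\,.
$$
This function is even, positive, and decreasing on $[0,\pi]$. On $[\pi/6,5\pi/6]$ we have
$$
|\lambda'(\theta)|\geq\frac{\sqrt2\sin\theta}{3(1+\sqrt2)}>\frac1{11}\,.
$$
Let $F$ be the distance from the support of $\nu_1$. If $e^{iT\theta}=1$ and $\pi/4\leq|\theta|\leq3\pi/4$, the atoms of $\nu_1$ on either side of $\lambda(\theta)$ are $\lambda(|\theta|\pm\pi/T)$. Hence
$$
F(\pm\lambda(\theta))\geq\frac\pi{11T}>\frac1{4T}\,.
$$
At least $2(T/4-1)\geq T/3$ of the $T$ angles are of this kind. Thus $\int F\,d\nu_0\geq\frac1{12T}$, while $\int F\,d\nu_1=0$.
\end{proof}

The next result reduces our problem to the construction of short secret schemes.

\begin{Prop}
\label{red}
Suppose that $k\geq10$, and that there is a $(q,1/4)$--secret scheme of type $(t,m)$ on $\F^k$. Let $T$ and $n$ be even integers, and let $\eps>0$, with
$$
T\geq t+2m+2k\,,\qquad n\geq4TN+4\,,\qquad\eps\leq\frac1{200T}\,.
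$$
Then $Q(n,\eps)>q$.
\end{Prop}
\begin{proof}
\emph{The signed graph.} Insert $hh$ after each diagonal factor of the word, and append $H_kH_k$. Then append further pairs $hh$ until there are $T$ factors $h$. The product is unchanged. A cyclic shift of the factors does not alter a scalar product, so we obtain
\begin{equation}
\label{mono}
S_{T-1}h\cdots S_1h\,S_0h=(-1)^\s I
\end{equation}
on the support of $P_\s$. Each $S_\tau$ is a signed permutation matrix. Its underlying permutation does not depend on $y$, and each of its signs depends on at most one bit of $y$.

Define a signed graph $\Gamma$ with $2T$ layers $X_\tau$, $X'_\tau$, $\tau\in\bz/T\bz$, each of which is a copy of $X$. The block of its signed adjacency matrix from $X_\tau$ to $X'_\tau$ is $\sqrt2h$. The block from $X'_\tau$ to $X_{\tau+1}$ is $S_\tau$. The reverse blocks are the transposes, and the others vanish. Each row and column of $\sqrt2h$ has two nonzero entries, equal to $\pm1$. Thus $\Gamma$ is cubic and bipartite, and its underlying unsigned graph does not depend on $y$.

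Put $R_0:=I$ and $R_{\tau+1}:=S_\tau hR_\tau$. For $0\leq\tau<T$, change basis by the orthogonal matrix $R_\tau$ on $X_\tau$, and by $hR_\tau$ on $X'_\tau$. The blocks become $\sqrt2I$ and $I$, except for the one closing the cycle, which is $(-1)^\s I$ by \eqref{mono}. So the signed adjacency matrix is conjugate to $C_\s\otimes I_N$.

No entry of $H_k$ vanishes. Hence there are two layers such that each vertex of the first is joined by a path to each vertex of the second. Every vertex can be joined to the first of these layers, so $\Gamma$ is connected. The block $\sqrt2h$ contains a $4$--cycle of sign $-1$. Therefore the $2$--lift $\widetilde\Gamma$ is a connected bipartite cubic graph on $4TN$ vertices. As any regular bipartite graph of degree at least two, it has no bridge.

\emph{The graph on $n$ vertices.} Take $\ell:=\lfloor(n-4)/(4TN)\rfloor\geq1$ disjoint copies of $\widetilde\Gamma$, all with the same input $y$. The number of the remaining vertices is even and belongs to $[4,4TN+4)$. On them, put a cycle together with its antipodal chords. Call the resulting cubic graph $G'(y)$. The copies of $\widetilde\Gamma$ contain at least one third of its vertices.

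By Lemma \ref{lift}, $\mu_{G'(y)}$ depends only on $\s$. Denoting it by $\mu_\s$, we have
$$
\mu_0-\mu_1=\frac{2\ell TN}n(\nu_0-\nu_1)\,,\qquad\frac{2\ell TN}n\geq\frac16\,.
$$
Lemma \ref{cycle} gives $W(\mu_0,\mu_1)\geq\frac1{72T}$.

In each of the $\ell+1$ components choose an edge $u_iv_i$ not depending on $y$. In a copy of $\widetilde\Gamma$, any edge above a block $\sqrt2h$ will do. Delete these edges, and add the edges $v_iu_{i+1}$, with indices modulo $\ell+1$. Since no deleted edge is a bridge, we get a connected cubic graph $G(y)$. By Lemma \ref{pert},
$$
W(\mu_{G(y)},\mu_\s)\leq\frac{4(\ell+1)}{3n}\leq\frac2{3TN}\leq\frac1{1536T}\,.
$$

\emph{The reduction.} Each vertex of $\Gamma$ meets just one edge from the blocks $S_\tau$. Thus a query to $G(y)$ can be answered by reading at most one bit of $y$. As $\frac1{200}+\frac1{1536}<\frac1{144}$, any measure within $\eps$ of $\mu_{G(y)}$ is strictly closer to $\mu_\s$ than to $\mu_{1-\s}$. If $Q(n,\eps)\leq q$, we could then find $\s$ with probability at least $2/3$ under both $P_0$ and $P_1$, by reading at most $q$ bits. The probabilities of acceptance would differ by at least $1/3$, a contradiction.
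\end{proof}

\section{The commutator scheme}
\label{sec:comm}

Fix an integer $a\geq1$, and put
$$
b:=2a+1\,,\qquad\rho:=2^{-a/2}\,.
$$
Write the elements of $\F^b$ as $u=(u',u_0,u'')\in\F^a\times\F\times\F^a$. Choose independently and uniformly a matrix $L\in GL_b(\F)$ and two functions $f_0,g_0:\F^a\to\F$. Let $M$ be the inverse of the transpose of $L$. For $\s\in\F$, define $f,g:\F^b\to\F$ by
\begin{equation}
\label{fg}
f(x):=f_0\big((Mx)''\big)+(Mx)_0\,,\qquad g(x):=g_0\big((Lx)'\big)+\s\,(Lx)_0\,.
\end{equation}
Denote by $\gamma_\s$ the law of the pair $(f,g)$.

\begin{Lemma}
\label{comm}
For every pair as in \eqref{fg}, we have $(H_bD_fH_bD_g)^2=(-1)^\s I$.
\end{Lemma}
\begin{proof}
Let $\Pi_L$ and $\Pi_M$ be the permutation matrices of $x\mapsto Lx$ and $x\mapsto Mx$. Since $Lx\cdot Mx'=x\cdot x'$, we have $H_b\Pi_L=\Pi_MH_b$. Put
$$
Z:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J:=H_1ZH_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
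$$
With respect to the splitting $\F^a\times\F\times\F^a$, we get
\begin{align*}
\Pi_L(H_bD_fH_b)\Pi_L^{-1}&=H_b(\Pi_MD_f\Pi_M^{-1})H_b=I\otimes J\otimes H_aD_{f_0}H_a\,,\\
\Pi_LD_g\Pi_L^{-1}&=D_{g_0}\otimes Z^\s\otimes I\,.
\end{align*}
These are two involutions. As $JZ=-ZJ$, they commute if $\s=0$ and anticommute if $\s=1$.
\end{proof}

A \emph{record} of length $r$ is a list of $r$ distinct entries of the tables of $f$ and $g$, each with a prescribed value. Let $\gamma_\s(w)$ be the probability that $(f,g)$ agrees with the record $w$. Put
$$
\pi_r:=(1-\rho)^r\ \text{ if }r\leq1/\rho\,,\qquad\pi_r:=0\ \text{ if }r>1/\rho\,.
$$

\begin{Lemma}
\label{unif}
If $w$ has length $r$, then $\gamma_\s(w)\geq2^{-r}\pi_r$.
\end{Lemma}
\begin{proof}
We may assume $r\rho\leq1$. If $x_1\neq x_2$, then $L(x_1-x_2)$ is uniform among the nonzero vectors. So $(Lx_1)'=(Lx_2)'$ has probability $(2^{a+1}-1)/(2^b-1)\leq\rho^2$. The same holds for $(Mx_1)''=(Mx_2)''$. Thus, with probability at least $1-r^2\rho^2/2$ over $L$, the entries listed in $w$ involve distinct entries of $f_0$ and $g_0$. Given such an $L$, their values are independent fair bits. Finally,
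$$
1-r^2\rho^2/2\geq1-r\rho/2\geq e^{-r\rho}\geq\pi_r\,.\qedhere
$$
\end{proof}

We now show that queries to $(f,g)$ can be answered while only rarely looking at $\s$. For later use, we treat many pairs at once.

\begin{Prop}
\label{sim}
Let $z=(z_i)$ be a finite family of bits, and let $(f_i,g_i)$ be independent pairs with laws $\gamma_{z_i}$. There is a randomised procedure which, having access to the bits of $z$, answers adaptive queries to the entries of these pairs with exactly the correct joint law. For every $z$ and every strategy making at most $q$ queries, the expected number of bits of $z$ that it reads is at most $2\rho q$.
\end{Prop}
\begin{proof}
Repeated queries are answered from memory, so we disregard them. For a record $w$ of length $r$, put
$$
\Delta_\s(w):=\gamma_\s(w)-2^{-r}\pi_r\,,
$$
which is nonnegative by Lemma \ref{unif}.

Every index $i$ is initially \emph{closed}. Suppose that the pair $i$ receives its $r$th query, and let $w$ be the record of its previous answers. If $i$ is closed, then with probability $\pi_r/\pi_{r-1}$ it stays closed, and the answer is a fair bit. With the remaining probability it becomes \emph{open} for ever, and the procedure reads $\s=z_i$. An open index, including one just opened, gives the answer $v\in\F$ with probability
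$$
\frac{\Delta_\s(wv)}{\Delta_\s(w0)+\Delta_\s(w1)}\,.
$$
Here $wv$ is $w$ followed by the new entry with the value $v$.

Fix the sequence of entries asked of the pair $i$. We claim that a record $w$ of length $r$ is produced with $i$ closed with probability $2^{-r}\pi_r$, and with $i$ open with probability $\Delta_\s(w)$. The first assertion is immediate. The second holds for $r=0$. Assume it for a record $w$ of length $r-1$. The probability that $w$ is produced, and that $i$ is open when the next answer is drawn, is then
$$
\gamma_\s(w)-2^{-(r-1)}\pi_r=\Delta_\s(w0)+\Delta_\s(w1)\,.
$$
The claim follows for $wv$. This also shows that a vanishing denominator occurs with probability zero.

So each record is produced with probability $\gamma_\s(w)$. For a deterministic adaptive strategy, the probability of a complete transcript is the product of these numbers over $i$, both for the procedure and for the true pairs. A randomised strategy is a mixture of deterministic ones. This proves that the law is correct.

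A query with $r\leq1/\rho$ opens an index with conditional probability at most $\rho$. This accounts for at most $\rho q$ openings in expectation. Any other opened index has received more than $1/\rho$ queries, and there are at most $\rho q$ of those.
\end{proof}

We can now prove the first main result.

\begin{Thm}
\label{exp}
There are constants $c,C,\eps_0,n_0>0$ such that, for all even $n\geq n_0$ and $0<\eps\leq\eps_0$,
$$
\min\{n,2^{1/\eps}\}^c\leq Q(n,\eps)\leq\min\{n,2^{C/\eps}\}\,.
$$
\end{Thm}
\begin{proof}
The upper bound is Theorem \ref{upper}. For the lower one, let $a\geq5$ and $k=b=2a+1$. Consider the word
$$
H_kD_{y_1}H_kD_{y_2}H_kD_{y_3}H_kD_{y_4}\,,
$$
and let $P_\s$ be the law of $(f,g,f,g)$ under $\gamma_\s$. By Lemma \ref{comm}, this is a scheme of type $(4k,4)$.

Apply Proposition \ref{sim} to the single bit $\s$. Until the procedure reads $\s$, its behaviour does not depend on $\s$. It reads $\s$ with probability at most $2\rho q$. So the scheme is $(2^{a/2-3},1/4)$--secret. Proposition \ref{red}, with $T=6k+8=12a+14$, gives $Q(n,\eps)>2^{a/2-3}$ as soon as
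$$
200(12a+14)\leq1/\eps\,,\qquad(12a+14)2^{2a+3}+4\leq n\,.
$$
Put $K:=\min\{n,2^{1/\eps}\}$ and $a:=\lfloor(\log K)/3000\rfloor$. For large $K$ both conditions hold, and $2^{a/2-3}\geq K^{1/7000}$.
\end{proof}

\section{The masked schemes}
\label{sec:mask}

The scheme above has been shown to resist about $N^{1/4}$ queries. We now raise this number almost to $N$, without enlarging $X$. The first step is a standard construction of an expander.

\begin{Lemma}
\label{part}
Let $b\leq k$. There are four partitions of $X$ into blocks of size $2^b$ with the following property. If $S\subset X$ and $|S|\leq2^{k-3b-15}$, then at least $|S|$ blocks meet $S$ in exactly one point. Blocks of different partitions are counted as distinct.
\end{Lemma}
\begin{proof}
Put $B:=2^b$, and choose the partitions independently and uniformly. Fix $S$ of size $s$ with $1\leq s\leq2^{-15}N/B^3$. For each partition, reveal the blocks of the points of $S$ one at a time. Call a step a \emph{repetition} if the block has already been met. Given the past, a repetition has probability at most $sB/N$.

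There are $4s$ steps. So the probability that some set of size $s$ has at least $3s/2$ repetitions is at most
$$
\Big(\frac{eN}s\Big)^s\,2^{4s}\Big(\frac{sB}N\Big)^{3s/2}
=\Big(16e\sqrt{sB^3/N}\Big)^s\leq4^{-s}\,.
$$
The sum over $s\geq1$ is less than $1$. Hence, for some choice of the partitions, each such $S$ meets at least $5s/2$ blocks. If $u$ of them meet $S$ exactly once, counting incidences gives $4s\geq2\cdot\frac{5s}2-u$. Thus $u\geq s$.
\end{proof}

Fix such partitions, and let $p_i(x)$ be the block of the $i$th one containing $x$. Give each block $p$ an independent fair bit $z(p)$, called its \emph{mask}. For $y:X\to\F$, put
\begin{equation}
\label{mask}
\tilde y(x):=y(x)+\sum_{i=1}^4z(p_i(x))\,.
\end{equation}

\begin{Lemma}
\label{peel}
There is a randomised procedure which, having access to the entries of $y$, answers adaptive queries to $\tilde y$ and $z$ with exactly the correct joint law. As long as at most $2^{k-3b-15}$ entries of $\tilde y$ have been asked, the number of entries of $y$ that it has read does not exceed the number of masks asked.
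\end{Lemma}
\begin{proof}
Let $Y$ be the set of the points where $\tilde y$ has been asked, and $K$ the set of the blocks whose masks have been asked, the current query included. Call $S\subset Y$ \emph{exposed} if every block meeting $S$ in exactly one point belongs to $K$. A union of exposed sets is exposed, so there is a largest one, $S_*$. It can only grow when $Y$ and $K$ grow. Under the stated bound on $|Y|$, Lemma \ref{part} gives $|S_*|\leq|K|$.

We claim that, for fixed $Y$ and $K$, the law of $(\tilde y|_Y,z|_K)$ depends on $y$ only through $y|_{S_*}$. This is clear if $Y=S_*$. Otherwise $Y$ is not exposed, so some block $p\notin K$ meets $Y$ in a single point $x$. We have $x\notin S_*$, since otherwise $p$ would meet $S_*$ exactly once. Among the values under consideration, only $\tilde y(x)$ involves $z(p)$. It is therefore a fair bit independent of the others. Remove $x$ from $Y$. The largest exposed set is still $S_*$, and the claim follows by induction.

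At each query, the procedure reads $y$ on the new points of $S_*$. By the claim, it can then compute the conditional law of the requested value given the previous answers, and it samples from that law.
\end{proof}

Concealing the masks by commutators leads to the following amplification step.

\begin{Prop}
\label{amp}
Suppose that there is a $(q,\eta)$--secret scheme of type $(t,m)$ on $\F^k$, with $q>0$. Let $d\geq1$ be an integer, put $b:=8d+1$, and assume that $b\leq k$ and $2^dq\leq2^{k-3b-15}$. Then there is a $(2^dq,\,\eta+2^{2-d})$--secret scheme of type $(t+16bm,\,17m)$ on $\F^k$.
\end{Prop}
\begin{proof}
We use Section \ref{sec:comm} with $a=4d$, so that $\rho=2^{-2d}$. Draw an input from $P_\s$, and treat each of its $m$ functions, say $y$, independently in the following way.

Choose masks $z$, and define $\tilde y$ by \eqref{mask}. For each block $p$, draw an independent pair $(f_p,g_p)$ with law $\gamma_{z(p)}$. For $i=1,\dots,4$, fix a permutation of $X$ carrying the blocks of the $i$th partition onto the sets $\F^b\times\{w\}$, $w\in\F^{k-b}$. Let $\Pi_i$ be its matrix. Define $F_i,G_i:X\to\F$ to be $f_p$ and $g_p$, respectively, on the image of each block $p$. By Lemma \ref{comm}, applied block by block,
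$$
\Pi_i^{-1}(H_bD_{F_i}H_bD_{G_i})^2\,\Pi_i=D_{z\circ p_i}\,.
$$
Consequently,
$$
D_y=D_{\tilde y}\prod_{i=1}^4\Pi_i^{-1}(H_bD_{F_i}H_bD_{G_i})^2\,\Pi_i\,.
$$
The right hand side has $17$ diagonal factors and $16b$ factors $h$. Substituting it for each diagonal factor of the old word, we get a scheme of the stated type. Its input lists the functions $\tilde y$, and twice each of the functions $F_i,G_i$.

Consider an algorithm reading at most $2^dq$ bits of the new input. Answer its queries to the $F_i,G_i$ by Proposition \ref{sim}. It then reads at most $2^dq$ entries of the functions $\tilde y$ and, in expectation, at most $2\rho\,2^dq=2^{1-d}q$ masks. Answer these queries in turn by Lemma \ref{peel}, separately for each of the $m$ functions.

We obtain an algorithm for the old scheme with the same probabilities of acceptance. On every input, it reads at most $2^{1-d}q$ bits in expectation. Stop it when it is about to read more than $q$ bits. By Markov's inequality, this changes each of the two probabilities of acceptance by at most $2^{1-d}$. The original probabilities therefore differ by at most $\eta+2^{2-d}$.
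\end{proof}

We iterate this step with smaller and smaller blocks.

\begin{Prop}
\label{iter}
Let $600\leq E\leq k$. There is a $(2^{k-E},1/4)$--secret scheme on $\F^k$ whose type $(t,m)$ satisfies
$$
t+2m+2k\leq23\,k\,(k/E)^{91}\,.
$$
\end{Prop}
\begin{proof}
Start with the word $D_y$, where $y$ is the constant function $\s$. It has type $(0,1)$. It is $(1/2,0)$--secret, since an algorithm reading at most $1/2$ bits reads none. Put $e_0:=k+1$.

Suppose that we have a $(2^{k-e_j},\eta_j)$--secret scheme with $e_j>E$. Put
$$
d_j:=\lfloor e_j/30\rfloor\geq20\,,\qquad b_j:=8d_j+1\leq k\,,\qquad e_{j+1}:=e_j-d_j\,.
$$
We have $e_{j+1}\geq29d_j\geq24d_j+18=3b_j+15$. So Proposition \ref{amp} applies, and gives a $(2^{k-e_{j+1}},\eta_j+2^{2-d_j})$--secret scheme. Stop at the first index $r$ with $e_r\leq E$.

The $e_j$ are distinct integers, so each value of $d_j$ occurs at most $30$ times. Hence
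$$
\eta_r\leq30\sum_{d\geq20}2^{2-d}<\frac14\,.
$$
Since $e_j>600$ for $j<r$, we have $e_{j+1}\leq\frac{29}{30}e_j+1\leq\frac{31}{32}e_j$. Thus $r-1\leq32\ln\frac{k+1}E$. As $32\ln17<91$ and $k\geq600$,
$$
m=17^r\leq17\Big(\frac{k+1}E\Big)^{91}\leq20\Big(\frac kE\Big)^{91}\,.
$$
Finally, $t=\sum_{j<r}16b_j17^j\leq km$, and the bound follows.
\end{proof}

This yields the second main result.

\begin{Thm}
\label{lin}
There are constants $c,n_0>0$ with the following property. If $n\geq n_0$ is even and
$$
\frac{200\log\log n}{\log n}\leq\delta\leq1\,,\qquad0<\eps\leq\frac{c\,\delta^{91}}{\log n}\,,
$$
then $Q(n,\eps)>n^{1-\delta}$. Moreover, as $n\to\infty$ through the even integers, the following assertions hold.
\begin{itemize}
\item[(i)] If $\eps_n\log n\to\infty$, then $Q(n,\eps_n)\leq n^{o(1)}$.
\item[(ii)] If $\eps_n\log n\to0$, then $Q(n,\eps_n)=n^{1-o(1)}$.
\item[(iii)] Eventually, $Q\big(n,(\log n)^{-92}\big)>n/(\log n)^{200}$.
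\end{itemize}
\end{Thm}
\begin{proof}
Put $\Lambda:=\log n$ and $E:=\delta\Lambda/2$. Then $E\geq100\log\Lambda\geq600$ for large $n$. Choose an even integer $T$ with
$$
23\Lambda(2/\delta)^{91}\leq T\leq24\Lambda(2/\delta)^{91}\,.
$$
Since $2/\delta\leq\Lambda/100$, we have $16T\leq\Lambda^{92}\leq n^{\delta/2}$.

Let $k$ be the largest integer with $4T2^k+4\leq n$. Then $2^k\geq n/(16T)\geq n^{1-\delta/2}$. In particular, $E\leq k\leq\Lambda$ and $k/E\leq2/\delta$. Proposition \ref{iter} provides a $(2^{k-E},1/4)$--secret scheme with $t+2m+2k\leq T$. Take $c:=2^{-91}/4800$, so that $\eps\leq1/(200T)$. By Proposition \ref{red},
$$
Q(n,\eps)>2^{k-E}\geq n^{1-\delta}\,.
$$

Assertion (i) follows from Theorem \ref{upper}. For (ii), take
$$
\delta=\max\big\{(\eps_n\Lambda/c)^{1/91},\ 200(\log\Lambda)/\Lambda\big\}\,,
$$
which tends to $0$. For (iii), take $\delta=200(\log\Lambda)/\Lambda$. Then $n^\delta=\Lambda^{200}$, and $c\,\delta^{91}/\Lambda\geq\Lambda^{-92}$ for large $n$.
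\end{proof}

\begin{Rem}${}$\\
\noindent{\bf(i)} Nothing is hidden in the names of the vertices. The algorithm may know the unsigned graph $\Gamma$, the position of each vertex above it, and the two measures $\mu_0,\mu_1$. Only the signs defining the lift are unknown.

\smallskip
\noindent{\bf(ii)} We have not tried to optimise the exponents $91$, $92$ and $200$. The proofs do not determine the best constant in the exponent of Theorem \ref{exp}.
\end{Rem}

\end{document}
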